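\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\sn}{\mathbf{s}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for normal approximation of traces]{The threshold for multivariate normal approximation of traces of orthogonal and symplectic matrices}
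\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many traces of powers of a Haar distributed orthogonal or symplectic matrix of size $2n$ or $2n+1$ are jointly close to Gaussian in total variation. The first $m$ traces pass from asymptotically Gaussian to asymptotically singular at $m=\frac{2n}{\log n}(\log\log n-1+o(1))$. For every $m\le n$ the distance is at most $\sqrt m\,e^{O(N^{2/3})}\Gamma(2N+1)^{-1/2}$, where $N=n/m$, and for $m=o(n/\log n)$ we compute it up to a factor $e^{o(N)}$. Earlier bounds required $m\le n^{1/3}$. The proof rests on an exact Stein identity linking the ensembles with $n$ and $n+1$ eigenangles.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The traces $\tr U,\dots,\tr U^m$ of a random matrix from a classical compact group share many joint moments with independent Gaussians, as Diaconis and Shahshahani discovered \cite{DS}. Stein \cite{Stein} and Johansson \cite{J} showed that, for a single trace or a fixed linear combination, this is reflected in very fast convergence in total variation. Much is now known about a single power: see Courteaut, Johansson and Lambert \cite{CJL}, and Irfan \cite{Irfan} for exact asymptotics in the unitary case.

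Less is known about the whole vector when $m$ grows with the dimension. For the unitary group $U(n)$, Johansson and Lambert \cite{JL}, following a question of Sarnak, obtained a super-exponential rate for $m$ almost up to $\sqrt n$. The closest work to ours is that of Courteaut and Johansson \cite{CJ} on orthogonal and symplectic matrices of size $2n$ or $2n+1$. With $N=n/m$, they bound the distance by $\Gamma(2N+1)^{-1/2}$ times a correction containing $(e^{3/2}(\log m+1))^N$ when $n\ge m^4$ and $m$ is large, and they obtain a slower rate when $n\ge m^3$. By analogy with the theorem of Arratia and Tavar\'e \cite{AT} on cycles of random permutations, they suggest that fast convergence might persist whenever $m/n\to0$. For Wasserstein distances see \cite{DoSt,JL}. In this paper we bound the total variation from both sides and find the point where the approximation breaks down.

We work with the eigenangle densities
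\begin{equation}\label{density}
\rho_n(\theta)\propto\prod_{j=1}^n w(\theta_j)\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2,\qquad w(x)=(2-2\cos x)^{a+\frac12}(2+2\cos x)^{b+\frac12},
\end{equation}
on $[0,\pi]^n$, where $a,b\in\{\pm\frac12\}$. The signs $(-,-)$, $(+,-)$, $(-,+)$ correspond to $O(2n)^+$, $O(2n+1)^+$, $O(2n+1)^-$, and $(+,+)$ to both $Sp(2n)$ and $O(2n+2)^-$. We write $\PP_n$ and $\E_n$ for probability and expectation. For $1\le m\le n$ set
\[
D=2n+a+b,\qquad u=\frac Dm,\qquad p_k=\sum_{j}2\cos k\theta_j+a+(-1)^kb,\qquad X_k=\frac{p_k}{\sqrt k}.
\]
Then $|u-2N|\le1$, and $p_k=\tr U^k-\E\tr U^k$ for $k\le D$. Let $\X=(X_1,\dots,X_m)$, and let $\E_\infty$ denote expectation when $\X$ is a standard normal vector. We study
\[
\Delta_{n,m}=\sup_{|\varphi|\le1}\big|\E_n\varphi(\X)-\E_\infty\varphi(\X)\big|\in[0,2].
\]
This is the $L_1$ distance between the densities, called $\Delta^{(1)}_{n,m}$ in \cite{CJ}. It is non-decreasing in $m$. Its size is governed by
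\begin{equation}\label{defI}
I=I_{n,m}=\max_{t>0}\Big(2Dt-\sum_{k=1}^m\frac{4\sinh^2kt}{k}\Big).
\end{equation}
We show in Lemma \ref{rate} that $I\ge u\log u-u$, and that as $u\to\infty$, uniformly in $m$,
\begin{equation}\label{asympI}
I=u\log\big(um(1-u^{-1/m})\big)-u+o(u).
\end{equation}
All our results hold for the four pairs $(a,b)$.

\begin{thm}\label{upper}
There are absolute constants $C,C'$ such that, for all $1\le m\le n$,
\[
\Delta_{n,m}\le\sqrt m\,\exp\Big(-\frac I2+Cu^{2/3}\Big)\le\frac{\sqrt m\,e^{C'N^{2/3}}}{\sqrt{\Gamma(2N+1)}}.
\]
\end{thm}

Both the exponent $I/2$ and the factor $\sqrt m$ are needed.

\begin{thm}\label{lower}
\begin{enumerate}[(a)]
\item There is an absolute constant $C$ such that, if $u\ge C$,
\[
\Delta_{n,m}\ge\min\big\{1,\sqrt m\,e^{-I/2-Cu}\big\}.
\]
\item If $n\to\infty$ and $m=o(n/\log n)$, then
\[
\Delta_{n,m}=e^{-I/2+o(u)}=\Big(\frac{e+o(1)}{um(1-u^{-1/m})}\Big)^{u/2}.
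\]
\end{enumerate}
\end{thm}

If $m=o(n\log\log n/\log n)$ then $\log m=o(u\log u)$, and the two theorems simplify as follows.

\begin{cor}
If $n\to\infty$ and $m=o(n\log\log n/\log n)$, then $\Delta_{n,m}=N^{-(1+o(1))N}$.
\end{cor}

For larger $m$ the factor $\sqrt m$ takes over, and there is a sharp transition.

\begin{thm}\label{threshold}
Fix $\delta>0$ and let $n\to\infty$. Then
\[
\Delta_{n,m}\to0\quad\text{if }m\le\frac{2n}{\log n}(\log\log n-1-\delta),\qquad
\Delta_{n,m}\to2\quad\text{if }m\ge\frac{2n}{\log n}(\log\log n-1+\delta).
\]
\end{thm}

Thus the fast convergence suggested in \cite{CJ} holds in a nearly linear range, but $m/n\to0$ does not even imply convergence. Theorems \ref{upper} and \ref{threshold} carry over to the full group $O(d)$, whose two components both have $D=d-1$. Unlike \cite{CJ}, we do not give numerical values of the constants or bounds in $L_2$.

The argument of \cite{JL,CJ} passes through the $L_2$ distance, which costs a volume factor exponential in $m$. We use Stein's method instead. Section \ref{sec:prel} collects the tools. In Section \ref{sec:stein} we write the error in Gaussian integration by parts exactly, as an integral oscillating at frequency $D$. Section \ref{sec:cv} constructs a change of variables that translates $\X$ by a prescribed complex vector. In Section \ref{sec:gauss} we use it to move the contour of integration, although the test functions are not analytic. Section \ref{sec:fred} analyses the characteristic function at the points needed for the lower bounds, and Section \ref{sec:main} proves the theorems.

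\section{Preliminaries}\label{sec:prel}

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, and $o(\cdot)$ refers to $u\to\infty$, uniformly in the other parameters. The product $\xi\cdot\xi'=\sum\xi_k\xi_k'$ is bilinear, and $\|\xi\|$ is the Euclidean norm. Norms $\|\cdot\|_p$ on the circle use $dx/2\pi$. We put $\varsigma=-2a$ and
\[
\cc_k(\zeta)=\frac{2\cos k\zeta}{\sqrt k},\qquad \sn_k(\zeta)=\frac{2\sin k\zeta}{\sqrt k},\qquad \cc=(\cc_k)_{k\le m},\qquad \sn=(\sn_k)_{k\le m}.
\]

Consider the span of the $D$ functions $e^{ijx}$, $j=-\frac{D-1}2,\dots,\frac{D-1}2$. Let $\mathcal E$ be its even part if $\varsigma=1$ and its odd part if $\varsigma=-1$. Then $\rho_n=|\Psi|^2$, where $\Psi=\det(\phi_i(\theta_j))/\sqrt{n!}$ and $(\phi_i)$ is an orthonormal basis of $\mathcal E\subset L_2[0,\pi]$; see \cite[Chapter 3]{Meckes}. So the angles form a determinantal process with intensity $\frac1{2\pi}(D+\varsigma\frac{\sin Dx}{\sin x})$. Hence $\E_np_k=0$ for $k\le D$, and $|\E_np_k|\le1$ for all $k\ge1$.

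\begin{lemma}\label{subg}
If $(\xi_k)$ is real and decays exponentially, then $\E_n\exp\big(\sum_k\xi_k(X_k-\E_nX_k)\big)\le e^{\|\xi\|^2}$.
\end{lemma}

\begin{proof}
Let $g=\sum\xi_k\cc_k$. The Toeplitz determinant of size $D$ with symbol $e^g$ is at most its strong Szeg\H o limit $e^{\|\xi\|^2}$ \cite[Lemma 2.3]{JL}. It factors into an even and an odd part. By Andr\'eief's identity, one factor is $\E_ne^{\sum g(\theta_j)}$ and the other is the same expectation for $D-n$ angles with parameters $(-a,-b)$. The means of $\sum g(\theta_j)$ in the two ensembles are opposite. Apply Jensen's inequality to the second factor.
\end{proof}

We need two more concentration bounds. The first is an Efron--Stein inequality; see \cite{AOR} for related spectral gap bounds for discrete determinantal measures.

\begin{lemma}\label{ES}
Let $T$ be a bounded symmetric function of the angles, and let $T_j$ be bounded and not depend on $\theta_j$. Then $\Var_nT\le\sum_j\E_n|T-T_j|^2$.
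\end{lemma}

\begin{proof}
Let $Q_j$ project onto $\mathcal E^\perp$ in the $j$th variable. Expanding in Slater determinants shows that, on antisymmetric functions, $\sum_jQ_j$ dominates the projection onto $\Psi^\perp$. Since $Q_j(T_j\Psi)=0$, we get $\Var_nT\le\sum_j\|Q_j(T\Psi)\|^2\le\sum_j\|(T-T_j)\Psi\|^2$.
\end{proof}

The second is due to Pemantle and Peres \cite[Theorem 3.5]{PP}. If a real function $T$ of finite configurations changes by at most $1$ when a point is added, then
\begin{equation}\label{PP}
\PP_n\big[|T-\E_nT|\ge x\big]\le5\exp\Big(-\frac{x^2}{16(x+2n)}\Big).
\end{equation}

For the lower bounds we also use the identity of Basor and Ehrhardt \cite{BE}, in the form given in \cite[Section 1]{CJ}. It is stated there for real $\xi$, and both sides are entire.

\begin{prop}[\cite{BE,CJ}]\label{BE}
Let $\xi\in\C^m$ and let $\omega_q$ be the Fourier coefficients of $e^{\xi\cdot\sn(x)}$. Then
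\[
\mathcal F(\xi):=e^{\xi\cdot\xi/2}\,\E_ne^{i\xi\cdot\X}=\det\big(1+\varsigma(\omega_{D+1+j+k})_{j,k\ge0}\big).
\]
\end{prop}

From now on $t$ is the maximiser in \eqref{defI} and $\Lambda=\sum_{k\le m}\frac4k\sinh^2kt$, so that
\begin{equation}\label{saddle}
D=2\sum_{k\le m}\sinh2kt,\qquad I=2Dt-\Lambda.
\end{equation}

\begin{lemma}\label{rate}
We have $u\log u-u\le I\le u^2/2$. For large $u$ we have \eqref{asympI} and
\[
u\le e^{2mt}\le2u\log u,\qquad u-2\le\Lambda\le\sum_{k\le m}\frac2k\sinh2kt\le u+o(u).
\]
For fixed $\delta>0$, the terms with $k\le(1-\delta)m$ contribute $o(u)$ to the last sum.
\end{lemma}

\begin{proof}
The $k$th term in \eqref{defI} is $\frac2k(\cosh2kt-1)$. It increases with $k$ and is at least $4kt^2$. So for every $t$ the sum lies between $2m^2t^2$ and $e^{2mt}$, which gives the first claim.

Put $\sigma=2mt$ and $h(\sigma)=m(1-e^{-\sigma/m})\le\sigma$. By \eqref{saddle}, $u\le e^\sigma$ and $e^\sigma-1=(u+O(1))h(\sigma)$. Hence $\sigma\sim\log u$. As $h$ is concave and increasing with $h(0)=0$, it follows that $e^\sigma\sim u\,h(\log u)$. Next, $\cosh x\ge\sinh x$ and \eqref{saddle} give $\Lambda\ge u-2$. Since $\sinh(2kt)/k$ increases with $k$, the terms with $k\le(1-\delta)m$ add up to at most $e^{(1-\delta)\sigma}=o(u)$. The others add up to at most $u/(1-\delta)$. Finally $I=u\sigma-\Lambda$ gives \eqref{asympI}.
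\end{proof}

Let $\br x=\dist(x,2\pi\Z)+1/m$ and $\ell(\zeta)=2\sum_{k\le m}\cos(k\zeta)/k$. Directly from the definitions,
\begin{equation}\label{ss}
\sn(\zeta)\cdot\sn(\zeta')=\ell(\zeta-\zeta')-\ell(\zeta+\zeta'),\qquad \Re\ell(x+2it)\le\ell(x)+\Lambda\quad(x\in\R).
\end{equation}
Summation by parts gives the familiar estimates
\begin{gather}
\ell(x)=-2\log\br x+O(1),\qquad 2\sum_{k\le m}\frac{\sin kx}k=\pi-x+O\Big(\frac1{m\br x}\Big)\qquad(0\le x\le2\pi),\label{log}\\
\Big|\sum_{k\le m}\kappa_ke^{ikx}\Big|\le\frac{C\kappa_m}{\br x}\qquad\text{if }0\le\kappa_1\le\dots\le\kappa_m.\label{abel}
\end{gather}

\section{An exact Stein identity}\label{sec:stein}

For a configuration with any number of angles and $|z|<1$, define $L(z)=\sum_{k\ge1}p_kz^k/k$ and
\[
M(z)=\sum_{q\ge0}M_qz^q=(1-z^2)e^{2L(z)}=\frac{(1-z)^{1-2a}(1+z)^{1-2b}}{\prod_j(1-2z\cos\theta_j+z^2)^2}.
\]
Adding an angle $x$ to a configuration adds $\cc_k(x)$ to $X_k$. The proof of the next identity is a residue computation, in the spirit of the formulas for negative moments of characteristic polynomials in \cite{BDS}.

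\begin{prop}\label{identity}
For $f\in C^\infty(\R^m)$ and $k\le m\le n$,
\[
\E_n\big[X_kf(\X)-\partial_kf(\X)\big]=i\varsigma\sum_{q\ge0}\int_0^{2\pi}\sn_k(x)e^{i(D+1+q)x}\,\E_{n+1}\big[M_q\,f(\X-\cc(x))\big]\frac{dx}{2\pi}.
\]
\end{prop}

\begin{proof}
Put $v=2\cos x$, $v_j=2\cos\theta_j$ and $\pi_n(v)=\prod_{j\le n}(v-v_j)$. The monic orthogonal polynomials in $v$ for $w(x)\,dx/2\pi$ on $[0,\pi]$ are the four kinds of Chebyshev polynomials, and they have norm one in each degree $n\ge1$. Comparing normalising constants in \eqref{density} therefore gives
\begin{equation}\label{add}
\E_{n+1}\sum_jH\big(\theta_j;(\theta_i)_{i\ne j}\big)=\int_0^\pi\E_n\big[\pi_n(v)^2H(x;\theta)\big]w(x)\frac{dx}{2\pi}.
\end{equation}

First let $f(\X)=e^{i\xi\cdot\X}$. Define polynomials $g$ and $r$ by $g(v)=i\xi\cdot\cc(x)$ and $r(v)w(x)=4\sin x\sin kx$. Then $\deg r=k-a-b\le2n$. Integrating around $[-2,2]$,
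\[
S:=\frac1{2\pi i}\oint\frac{r(v)e^{-g(v)}}{\pi_{n+1}(v)^2}\,dv=\sum_j\frac{e^{-g(v_j)}}{\prod_{i\ne j}(v_j-v_i)^2}\Big((r'-rg')(v_j)-\sum_{i\ne j}\frac{2r(v_j)}{v_j-v_i}\Big).
\]
The factor $e^{-g(v_j)}$ removes the $j$th angle from $f(\X)$, so \eqref{add} yields
\[
\E_{n+1}[Sf(\X)]=\E_n\Big[f(\X)\ \mathrm{p.v.}\!\int_0^\pi\Big(r'-rg'-\sum_{j\le n}\frac{2r}{v-v_j}\Big)w(x)\frac{dx}{2\pi}\Big].
\]
To justify this, restrict to configurations whose $n+1$ points are more than $\epsilon$ apart and let $\epsilon\to0$. Dominated convergence applies because $S$ is bounded, and because the truncated singular integrals are uniformly bounded: $\sin kx$, extended by zero, is a H\"older function of $v\in\R$.

By orthogonality, $\int_0^\pi rg'w\frac{dx}{2\pi}=i\sqrt k\,\xi_k$. Also $\frac1\pi\,\mathrm{p.v.}\int_0^\pi\frac{\sin x\sin kx}{\cos x-\cos\theta}dx=-\cos k\theta$. So the inner integral equals $\sqrt k(X_k-i\xi_k)$ plus a constant not depending on $\xi$. The constant is zero, since $\E_nX_k=0$ and since $S=0$ for $\xi=0$ by the bound on $\deg r$.

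On the other hand, the substitution $v=z+1/z$ gives
\[
S=\frac{\varsigma}{2\pi i}\oint_{|z|=1/2}(z^k-z^{-k})z^DM(z)e^{-g(z+1/z)}\,dz.
\]
Expanding $M$ and moving each term to the unit circle proves the identity for exponentials.

In general, both sides only involve $f$ on a compact set, so we may assume that $f$ has compact support and use Fourier inversion. The interchange with the sum is valid because $M_q$ grows polynomially in $q$, while the Fourier coefficients of $\sn_k(x)e^{-i\xi\cdot\cc(x)}$ are $O((1+\|\xi\|)^pq^{-p})$ for every $p$.
\end{proof}

\section{Change of variables}\label{sec:cv}

In this section and the next two we assume that
\begin{equation}\label{H}
u\text{ exceeds a large absolute constant, and }m\le u^{2u}.
\end{equation}
Put $B=u^{5/9}$. An error $e^{-cB^2}$ then absorbs any factor $u^{Cu}$. We extend $\rho_n$ evenly in each variable to a probability density on $(\R/2\pi\Z)^n$. The results of this section also hold for $n+1$ angles, with the same $m$ and $B$ and with $D+2$ in place of $D$.

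Fix a smooth even $\psi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
\[
\eta(x)=\sum_{k\ge1}\psi\Big(\frac k{8m}\Big)p_ke^{ikx},\qquad\tilde\eta(x)=\eta(x)+\eta(-x),\qquad G_r=\{\theta:\|\eta\|_\infty<rBm\}.
\]
The signed measure $\mu=\sum_j(\delta_{\theta_j}+\delta_{-\theta_j})+a\delta_0+b\delta_\pi$ has mass $D$ and Fourier coefficients $p_k$. Hence
\begin{equation}\label{mu}
\int h\,d\mu=\int_0^{2\pi}h\,(D+\tilde\eta)\frac{dx}{2\pi}\qquad\text{for trigonometric polynomials $h$ of degree at most }8m.
\end{equation}

\begin{lemma}\label{good}
We have $\PP_n[G_{1/2}^c]\le e^{-cB^2}$. On $G_4$, each arc of length $1/m$ contains at most $Cu$ of the points $\pm\theta_j$, and each point of the circle is within $C/m$ of one of them.
\end{lemma}

\begin{proof}
By Lemma \ref{subg}, $\PP_n[|\eta(x)|\ge Bm/4]\le4e^{-cB^2}$ for each $x$. By Bernstein's inequality, $\|\eta\|_\infty$ is at most twice the maximum of $|\eta|$ over a grid of $Cm$ points. This gives the first claim.

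Let $K$ be the Fej\'er kernel of degree $m$. On $G_4$, \eqref{mu} gives $\sum_{j,\pm}K(x\pm\theta_j)=D+O(Bm)=(1+o(1))D$. The second claim follows because $K\ge0$, and $K\ge cm$ on $[-\frac1m,\frac1m]$. Since $K(x)\le C/(m\br x^2)$, the points at distance more than $R/m$ from $x$ contribute at most $CD/R$. This gives the third claim.
\end{proof}

For $y\in\C^{2m}$ write $y\cdot X=\sum_{k\le2m}y_kX_k$, $\beta_y=-\sum_{k\le2m}y_k\sn_k$ and $\|y\|_*=m\|\beta_y\|_1$. The next proposition develops Johansson's change of variables \cite{J88}. As in Malliavin calculus, we let the vector field depend on the configuration, and this makes the translation of the traces exact.

\begin{prop}\label{transport}
For $\theta\in G_4$ and $\|y\|_*\le B$ there are a complex configuration $\Phi_y(\theta)$ and a number $\log J_y(\theta)$, holomorphic in $y$ and real for real $y$, with $\Phi_0(\theta)=\theta$ and the following properties.
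\begin{enumerate}[(a)]
\item $X_k\circ\Phi_y=X_k+y_k$ for $k\le2m$.
\item $\max_j|(\Phi_y-\Phi_{y'})_j|\le C\|y-y'\|_*/D$ and $\sum_j|(\Phi_y-\Phi_{y'})_j|\le C\|y-y'\|_*/m$.
\item $\log J_y=-y\cdot X-\frac12y\cdot y+O(u^{2/3})$ and $|\log J_y|\le CB\|y\|_*$.
\item If $y$ is real, $\|y\|_*\le cB$ and $r\in\{1,2,3\}$, then $G_{r-1/2}\subset\Phi_y(G_r)\subset G_{r+1/2}$, and for bounded $H$,
\[
\E_n[\one_{G_r}J_y\,H\circ\Phi_y]=\E_n[\one_{\Phi_y(G_r)}H].
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The vector field.} Let $V$ be the Fourier multiplier $\psi(k/2m)$. Its norm on $L_1$ is at most $C$. For a complex configuration with $\|\eta\|_\infty<cD$, a Neumann series gives a unique odd trigonometric polynomial $v$ of degree at most $4m$ with
\begin{equation}\label{v}
Dv+V(v\tilde\eta)=\beta_y,\qquad\text{and}\qquad\|v\|_1\le\frac{2\|y\|_*}{mD}.
\end{equation}
It is linear in $y$ and holomorphic in the configuration. Let $\Phi_y$ be the time-one map of the system $\dot\theta_j=v(\theta_j)$. For $k\le2m$, \eqref{mu} and \eqref{v} give
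\[
\dot p_k=-k\int v(x)\sin kx\,d\mu=-k\int_0^{2\pi}\beta_y(x)\sin kx\frac{dx}{2\pi}=\sqrt k\,y_k.
\]
This proves (a), once the flow is known to exist.

\emph{Existence.} Each Fourier coefficient of $v$ is at most $\|v\|_1$, so $|v|\le C_0\|y\|_*/D$ on the strip $|\Im x|\le1/m$, with $C_0$ absolute. On this strip two summations by parts give
\[
\Big|\sum_{k\ge1}k\psi\Big(\frac k{8m}\Big)e^{ikx}\Big|\le\frac C{\br{\Re x}^2},\qquad\Big|\sum_{k\in\Z}\psi\Big(\frac k{4m}\Big)e^{ikx}\Big|\le\frac C{m\br{\Re x}^2}.
\]
For $\theta\in G_4$, Lemma \ref{good} gives $\sum_{j,\pm}\br{x\pm\theta_j}^{-2}\le Cum^2$. Consider the polydisc of radius $3C_0B/D<1/m$ around $\theta$, and write $\partial_j=\partial/\partial\theta_j$. Throughout the polydisc,
\begin{equation}\label{poly}
\sum_j|\partial_j\eta(x)|\le Cum^2,\qquad\|\eta\|_\infty\le CBm,\qquad\sum_j|v(\theta_j)|\le CD\|v\|_1.
\end{equation}
The first bound comes from the first kernel and implies the second, so $v$ is defined on the polydisc. The third holds because the second kernel reproduces $v$. For $\|y\|_*\le2B$ the flow stays in the polydisc up to time one, and $\sum_j|(\Phi_y-\Phi_0)_j|\le CB/m$. Cauchy's estimate in $y$ now gives (b).

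\emph{The Jacobian.} For a fixed odd $v$ put $R(x,x')=\frac12(v(x)-v(x'))\cot\frac{x-x'}2$, with $R(x,x)=v'(x)$. Differentiating \eqref{density} gives
\[
\frac1{\rho_n}\sum_j\partial_j\big(\rho_nv(\theta_j)\big)=\frac12\iint R\,d\mu\,d\mu-\frac{v'(0)+v'(\pi)}8.
\]
For $v=\sin kx$ the double integral is $Dp_k+\sum_{0<l<k}p_lp_{k-l}$. By linearity, the divergence of our field with respect to $\rho_n$ is the holomorphic function
\[
\mathcal D=-i\int_0^{2\pi}v\,(D\eta+\eta^2)\frac{dx}{2\pi}-\frac{v'(0)+v'(\pi)}8+\sum_j(\partial_jv)(\theta_j),
\]
where $\partial_jv$ differentiates the coefficients of $v$. Differentiating \eqref{v} and using \eqref{poly} gives $\sum_j\|\partial_jv\|_1\le Cm\|v\|_1$. So the last two terms are $O(m^2\|v\|_1)=O(\|y\|_*/u)$. In the first term substitute $Dv=\beta_y-V(v\tilde\eta)$ and use $-i\int\beta_y\eta\frac{dx}{2\pi}=-y\cdot X$. What remains is $O(\|v\|_1\|\eta\|_\infty^2)$. On the polydisc we obtain
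\[
\mathcal D=-y\cdot X+O(\|y\|_*B^2/u),\qquad|y\cdot X|\le CB\|y\|_*.
\]
Set $\log J_y=\int_0^1\mathcal D\circ\Phi_{sy}\,ds$. Then (c) follows from (a) and $B^3/u=u^{2/3}$.

For real $y$, Liouville's formula gives $(\rho_n\circ\Phi_y)\det\Phi_y'=J_y\rho_n$. The flow is injective, and $\Phi_{-y}$ inverts it. By (b) and \eqref{poly}, $\Phi_{\pm y}$ changes $\eta$ by at most $Cm\|y\|_*$. This proves (d).
\end{proof}

Taking $H=1$ in (d) and using (c), we get for real $y$ with $\|y\|_*\le cB$
\begin{equation}\label{laplace}
\E_n[\one_{G_3}e^{-y\cdot X}]\le\exp\big(\tfrac12\|y\|^2+Cu^{2/3}\big).
\end{equation}

\section{Gaussian approximation}\label{sec:gauss}

The main estimate behind Theorem \ref{upper} is the following.

\begin{prop}\label{main}
Assume \eqref{H}. Let $f_k$, $m/2<k\le m$, be smooth real functions on $\R^m$ with $\sum_kf_k^2\le4$, whose partial derivatives up to order $13$ are bounded by $u^{100u}$. Then
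\[
\Big|\sum_k\E_n\big[X_kf_k(\X)-\partial_kf_k(\X)\big]\Big|\le\sqrt m\,e^{-I/2+Cu^{2/3}}.
\]
\end{prop}

We first describe the translations that will be used. For $\alpha\in\R$ and $\zeta$ in the rectangle
\[
\mathcal R_\alpha=\{\zeta:|\Re\zeta-\alpha|\le\sqrt u/m,\ 0\le\Im\zeta\le t\}
\]
define $y=y(\zeta,\alpha)\in\C^{2m}$ by
\[
y_k=\lambda_k\big(\cc_k(\zeta)-\cc_k(\alpha)\big),\qquad\lambda_k=\min\big\{1,(1-u(k-m)/m)_+\big\}.
\]
Its first $m$ coordinates form the vector $\cc(\zeta)-\cc(\alpha)$.

\begin{lemma}\label{shifts}
On $\mathcal R_\alpha$ we have $\|\partial_\zeta y\|_*\le Cme^{m\Im\zeta}\log u\le Bm$, and
\begin{equation}\label{ybounds}
\|y\|_*\le\sqrt u\log^2u,\qquad\|y\|^2\le\Lambda+u^{2/3},\qquad\sum_k\frac{|y_k|}{\sqrt k}\le u^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta_{\partial_\zeta y}(x)=W(x-\zeta)-W(x+\zeta)$, where $W(x)=\sum_{k\in\Z}\lambda_{|k|}e^{ikx}$. By Poisson summation, $W$ is the periodisation of a function bounded by $C\min\{m,|x|^{-1},u/(mx^2)\}$. So $\|W\|_1\le C\log u$. Since $W$ has degree at most $m(1+1/u)$, we get $\|W(\cdot\pm is)\|_1\le Ce^{ms}\log u$ for $0\le s\le t$. This bounds the derivative. Integrating and using $e^{mt}\le\sqrt{2u\log u}$ bounds $\|y\|_*$.

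Let $y^0=y(\Re\zeta,\alpha)$. Then $\|y^0\|^2\le C\sum_{k\le2m}k^{-1}\min\{1,k\sqrt u/m\}^2\le C\log u$. Also $|y_k-y^0_k|^2\le\frac4k\lambda_k^2\sinh^2kt$. At most $m/u$ indices $k>m$ contribute, so $\|y-y^0\|^2\le\Lambda+C\log u$. The bound on $\|y\|^2$ follows. Finally $|y_k|\le Ck^{-1/2}e^{mt}\min\{1,ku/m\}$, so the last sum is at most $Ce^{mt}\log u$.
\end{proof}

The next lemma takes us back from $n+1$ angles to $n$.

\begin{lemma}\label{removal}
Let $|z|\le e^{-1/m}$ and $|z-e^{i\alpha}|\le u/m$. Let $y\in\R^{2m}$ be any vector satisfying \eqref{ybounds}, and let $H:\R^m\to[0,u]$ be measurable. Then
\[
\E_{n+1}\big[\one_{G_1}H(\X-\cc(\alpha))e^{-y\cdot X}|M(z)|\big]\le m\,e^{\|y\|^2+Cu^{2/3}}\big(\E_nH(\X)^2\big)^{1/2}+e^{-cB^2}.
\]
\end{lemma}

\begin{proof}
On $G_1$ one of the points $\pm\theta_j$ is within $C/m$ of $\alpha$. Deleting that angle leaves a configuration in $G_2$ and changes $y\cdot X$ by at most $2u^{2/3}$. By \eqref{add}, the left side is at most
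\begin{equation}\label{rem1}
e^{2u^{2/3}}\int_{|x-\alpha|\le C/m}\E_n\big[\one_{G_2}H(\X+\cc(x)-\cc(\alpha))e^{-y\cdot X}\Omega\big]dx,\qquad\Omega=\frac{w(x)\pi_n(2\cos x)^2|M(z)|}{|1-2z\cos x+z^2|^2}.
\end{equation}

The function $Q(z)=(1-z^2)e^{-2L(z)}$ is a polynomial of degree $2D+2$ with all zeros on the unit circle. With $z'=e^{ix-1/D}$ it follows that
\[
w(x)\pi_n(2\cos x)^2=|Q(e^{ix})|\le C|Q(z')|.
\]
Both numbers $|1-ze^{\pm ix}|$ are at least $c/m$, and their sum is at least $|1-z^2|$. So their product $|1-2z\cos x+z^2|$ is at least $c|1-z^2|/m$. Also $|1-z'^2|\le Cu|1-z^2|$. Therefore
\[
\Omega\le Cum^2e^{2Y},\qquad Y=\Re(L(z)-L(z')).
\]
Now $|z^k-z'^k|\le C\min\{ku^2/D,e^{-k/D}\}$, so $\sum_k|z^k-z'^k|/k\le C\log u$. By Lemma \ref{subg},
\[
\PP_n[Y>u^{2/3}]\le e^{-cu^{4/3}/\log u},\qquad\E_ne^{8Y}\le u^C,\qquad\E_ne^{-4y\cdot X}\le e^{Cu}.
\]
By H\"older's inequality, the event $Y>u^{2/3}$ contributes at most $e^{-cB^2}$ to \eqref{rem1}.

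Off this event, $\Omega\le m^2e^{Cu^{2/3}}$. Apply Proposition \ref{transport} to $y'=y(x,\alpha)$, for which $\|y'\|_*\le C\log u$, $|\log J_{y'}|\le u^{2/3}$ and $|y\cdot y'|\le4u^{2/3}$. It gives
\[
\E_n\big[\one_{G_2}H(\X+\cc(x)-\cc(\alpha))e^{-y\cdot X}\big]\le e^{Cu^{2/3}}\E_n\big[\one_{G_3}H(\X)e^{-y\cdot X}\big].
\]
Conclude by the Cauchy--Schwarz inequality and \eqref{laplace} for $2y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Put $F(\zeta,\cdot)=\sum_k\sn_k(\zeta)f_k$. For $0\le\Im\zeta\le t$ we have $|F|\le Ce^{mt}\le u$.

\emph{Step 1: regularisation.} Lemma \ref{subg} gives $\E_{n+1}|M(z)|^2\le4(1-|z|)^{-20}$, and hence $\E_{n+1}|M_q|\le C(q+1)^{10}$. The Fourier coefficient of $x\mapsto F(x,\X-\cc(x))$ of order $-(D+1+q)$ is at most $u^{Cu}(q+1)^{-13}$. So inserting factors $e^{-\epsilon q}$ in Proposition \ref{identity} changes the sum by at most $\epsilon u^{Cu}$. Take $\epsilon=u^{-C_1u}$ with $C_1$ a large absolute constant. Up to an error $u^{-u}\le e^{-I/2}$, it then suffices to bound $\int_0^{2\pi}A(x)\,dx$, where
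\[
A(x)=e^{i(D+1)x}\,\E_{n+1}\big[F(x,\X-\cc(x))M(e^{ix-\epsilon})\big].
\]
Note that $\E_{n+1}|M(z)|^2\le u^{Cu}$ for $|z|\le e^{-\epsilon}$.

\emph{Step 2: analytic approximation.} For $\zeta\in\mathcal R_\alpha$ and $y=y(\zeta,\alpha)$ let
\[
A_\alpha(\zeta)=e^{i(D+1)\zeta}\,\E_{n+1}\big[\one_{G_1}F(\zeta,\X-\cc(\alpha))\,J_y\cdot\big(M(e^{i\zeta-\epsilon})\circ\Phi_y\big)\big].
\]
For real $x\in\mathcal R_\alpha$, Proposition \ref{transport}(a),(d) and Lemma \ref{good} give $|A(x)-A_\alpha(x)|\le e^{-cB^2}$.

In $A_\alpha$ the argument of the $f_k$ no longer depends on $\zeta$. Put $s=\Im\zeta$ and $y^0=y(\Re\zeta,\alpha)$. Then $\|y-y^0\|_*\le Bms$, so by Proposition \ref{transport}(b) the coordinates of $\Phi_y$ have imaginary parts at most $CBs/u\le s/2$ in modulus. The poles of $M$ are therefore avoided, and $A_\alpha$ is continuous on $\mathcal R_\alpha$ and holomorphic inside.

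For $s>0$ and configurations with $|\Im\theta_j|\le s/2$ we have $|\partial_j\log M(e^{i\zeta-\epsilon})|\le C/s$. The second bound in Proposition \ref{transport}(b) then shows that, at the point $e^{i\zeta-\epsilon}$,
\begin{equation}\label{Mcompare}
|M\circ\Phi_y|\le e^{CB}|M\circ\Phi_{y^0}|\quad\text{for all }s,\qquad|M\circ\Phi_y|\le e^{CB}|M|\quad\text{for }s=t,
\end{equation}
where we used $t\ge1/m$. Since $|J_y|\le e^{CB^2}J_{y^0}$, the first inequality and Proposition \ref{transport}(d) give $|A_\alpha|\le e^{CB^2}$ on $\mathcal R_\alpha$.

\emph{Step 3: the top side.} Let $\zeta=x+it$. By Proposition \ref{transport}(c),
\[
|J_y|\le\exp\big(-\Re y\cdot X-\tfrac12\|\Re y\|^2+\tfrac12\|\Im y\|^2+Cu^{2/3}\big).
\]
Use the second inequality in \eqref{Mcompare}, and then Lemma \ref{removal} with the vector $\Re y$ and $H=|F(\zeta,\cdot)|$. The quadratic terms add up to $\frac12\|y\|^2\le\frac12(\Lambda+u^{2/3})$. As $Dt-\Lambda/2=I/2$, we obtain
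\begin{equation}\label{top}
|A_\alpha(x+it)|\le m\,e^{-I/2+Cu^{2/3}}\big(\E_n|F(x+it,\X)|^2\big)^{1/2}+e^{-cB^2}.
\end{equation}

\emph{Step 4: moving the contour.} Let $\chi(\zeta)=\pi^{-1/2}mu^{1/4}e^{-\sqrt u\,m^2\zeta^2}$. Since $A$ is periodic and $\int_\R\chi=1$,
\[
\int_0^{2\pi}A(x)\,dx=\int_0^{2\pi}\int_\R\chi(x-\alpha)A(x)\,dx\,d\alpha.
\]
In the inner integral restrict to $|x-\alpha|\le\sqrt u/m$, replace $A$ by $A_\alpha$, and move to the top side of $\mathcal R_\alpha$. The total error is at most $e^{-cB^2}$. Indeed, the discarded mass of $\chi$ and its values on the vertical sides are at most $e^{-u^{3/2}/2}$, while $B^2=u^{10/9}$. On the top side, $|\chi(x-\alpha+it)|\le e^{\sqrt u\log^2u}\chi(x-\alpha)$. Hence \eqref{top} gives
\[
\Big|\int_0^{2\pi}A(x)\,dx\Big|\le m\,e^{-I/2+Cu^{2/3}}\Big(\E_n\int_0^{2\pi}|F(x+it,\X)|^2dx\Big)^{1/2}+e^{-cB^2}.
\]
Only indices $k>m/2$ occur in $F$, so by Parseval's identity the last integral is at most $Ce^{2mt}/m\le u^2/m$. This completes the proof.
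\end{proof}

\section{The characteristic function}\label{sec:fred}

In this section $u$ is large and $m\le e^{I+u/2}$, so \eqref{H} holds. Let $\mathcal A=[\pi/4,3\pi/4]$, and write $\sn(\alpha+it)=\xi'_\alpha+i\xi''_\alpha$, where
\[
(\xi'_\alpha)_k=\sn_k(\alpha)\cosh kt,\qquad(\xi''_\alpha)_k=\cc_k(\alpha)\sinh kt.
\]
With $z=e^{ix-t}$ and $\nu(x)=\varsigma z^{D+1}e^{-\xi\cdot\sn(x+it)}$, the Hankel matrix in Proposition \ref{BE} has entries $\int_0^{2\pi}\nu z^{j+k}\frac{dx}{2\pi}$. Its trace is
\[
\tau(\xi)=\int_0^{2\pi}\frac{\nu(x)}{1-z^2}\frac{dx}{2\pi}.
\]
The determinant is close to $1+\tau$ in the cases we need, even when $\tau$ is large.

\begin{prop}\label{det}
Let $\lambda\in\C$ with $|\lambda|\le2$.
\begin{enumerate}[(a)]
\item If $\xi=\lambda\xi''_\alpha$ with $\alpha\in\R$, then $\mathcal F(\xi)=1+o(1)$ and $\mathcal F(\xi)=1+\tau(\xi)+O(me^{-2Dt+Cu})$.
\item If $\xi=\xi'_\alpha+\lambda\xi''_\alpha$ with $\alpha\in\mathcal A$, then $|\tau(\xi)|\le me^{-Dt+Cu}$ and
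\[
\mathcal F(\xi)=1+(1+o(1))\tau(\xi)+O(me^{-2Dt+Cu}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By cyclicity, $\mathcal F(\xi)=\det(1+K_\nu)$, where $K_\nu$ acts on $L_2(dx/2\pi)$ with kernel $\sqrt{\nu(x)}\sqrt{\nu(x')}/(1-zz')$ and $z'=e^{ix'-t}$.

Put $r(x)=\xi\cdot\sn(x+it)$ in case (a), and $r(x)=\xi\cdot\sn(x+it)-\sn(\alpha)\cdot\sn(x)$ in case (b). In both cases $r$ is a linear combination, with bounded coefficients, of the sums $\sum_k\kappa_ke^{\pm ik(x\pm\alpha)}$ with $\kappa_k=\sinh^2(kt)/k$ or $\kappa_k=\sinh(2kt)/k$. By Lemma \ref{rate}, $|r|\le Cu$ everywhere. By \eqref{abel}, $|r|\le C$ when both $\br{x\pm\alpha}\ge u^2/m$.

Call a weight $\nu$ \emph{small} if $|\nu|\le e^{-Dt+Cu}$ everywhere and $|\nu|\le ue^{-Dt}$ outside a set of measure $Cu^2/m$. The kernel $1/(1-zz')$ has operator norm one. Moreover $\int|1-zz'|^{-2}dx'\le Cm$ and $\int|1-z^2|^{-1}dx\le C\log2m$. So for a small weight
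\[
\|K_\nu\|+|\tr K_\nu|\le e^{-Dt+Cu},\qquad\|K_\nu\|_{\mathrm{HS}}^2\le Cm\|\nu\|_2^2\le Cu^2(m+e^{Cu})e^{-2Dt}.
\]
These bounds are $o(1)$, because $e^{-2Dt}\le u^{-u}$ and $me^{-2Dt}\le e^{u/2-\Lambda}\le e^{2-u/2}$. Expanding the logarithm of the determinant gives
\begin{equation}\label{smalldet}
\det(1+K_\nu)=1+o(1),\qquad\det(1+K_\nu)=1+\tr K_\nu+O(me^{-2Dt+Cu}).
\end{equation}
In case (a) the weight is small, and we are done.

In case (b), \eqref{ss} and \eqref{log} give $|\nu(x)|\le Ce^{-Dt+|r(x)|}\br{x-\alpha}^2/\br{x+\alpha}^2$. We remove the peak at $x=-\alpha$ by splitting off an operator of rank one. With $p=e^{-i\alpha}$,
\[
\frac1{1-zz'}=\frac{1-p^2}{(1-zp)(1-z'p)}+\frac{z-p}{1-zp}\cdot\frac{z'-p}{1-z'p}\cdot\frac1{1-zz'}.
\]
Thus, with suitable square roots, $K_\nu=\phi\otimes\phi+K_{\nu'}$, where $\phi^2=(1-p^2)\nu/(1-zp)^2$ and $\nu'=\nu(z-p)^2/(1-zp)^2$. We have $|1-zp|\ge c\br{x-\alpha}$ and $|z-p|\le C\br{x+\alpha}\log u$. Hence $\nu'$ is small and $\|\phi\|_2^2\le me^{-Dt+Cu}$. This bounds $\tau(\xi)=\int\phi^2\frac{dx}{2\pi}+\tr K_{\nu'}$. Finally,
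\begin{align*}
\mathcal F(\xi)&=\det(1+K_{\nu'})\Big(1+\int\phi\,(1+K_{\nu'})^{-1}\phi\frac{dx}{2\pi}\Big)\\
&=\det(1+K_{\nu'})\big(1+\tau(\xi)-\tr K_{\nu'}+O(me^{-2Dt+Cu})\big),
\end{align*}
and (b) follows from \eqref{smalldet} for $\nu'$.
\end{proof}

\begin{lemma}\label{trace}
We have $|\tau(\sn(\alpha+it))|\ge u^{-2}me^{-Dt+\Lambda}$ for $\alpha\in\mathcal A$, and $|\tau(\sn(it))|\ge u^{-2}e^{-Dt+\Lambda}$.
\end{lemma}

\begin{proof}
Let $\alpha\in\mathcal A\cup\{0\}$. Replace $x$ by $x-\alpha$ in the integral and use \eqref{ss}. This gives
\[
|\tau(\sn(\alpha+it))|=e^{-(D+1)t+\Lambda}\Big|\int_{-\pi}^\pi A(x)e^{-S(x)+iP(x)}\frac{dx}{2\pi}\Big|,\qquad A(x)=\frac{e^{ix+\ell(x)-\ell(x-2\alpha)}}{1-e^{2i(x-\alpha)-2t}},
\]
where
\[
S(x)=\sum_{k\le m}\frac4k\sinh^2(kt)(1-\cos kx),\qquad P(x)=Dx-\sum_{k\le m}\frac2k\sinh(2kt)\sin kx.
\]
We have $|A'/A|\le Cm$ and $S(x)\le um^2x^2$, and \eqref{saddle} gives $|P(x)|\le u|mx|^3$. Keep only the terms with $k\ge m/2$ in $S$. By Lemma \ref{rate}, $S(x)\ge cum^2x^2$ for $|x|\le1/m$. For $1/m\le|x|\le\pi$ we get $S(x)\ge c\sqrt u$, since $\sinh^2kt\ge c\sqrt u$ for these $k$ and $\sum_{m/2\le k\le m}(1-\cos kx)\ge cm$.

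On $|x|\le u^{-2/5}/m$ the integrand is $(1+o(1))A(0)e^{-S(x)}$. So the integral has modulus at least
\[
\frac{c|A(0)|}{m\sqrt u}-e^{-cu^{1/5}}\|A\|_1.
\]
For $\alpha\in\mathcal A$, \eqref{log} gives $|A(0)|\ge cm^2$ and $\|A\|_1\le Cm$. For $\alpha=0$ we have $|A(0)|\ge cm/\log u$ and $\|A\|_1\le C\log2m\le u^2$. It remains to use $e^{-t}\ge(2u\log u)^{-1/2}$.
\end{proof}

The vectors in Proposition \ref{det}(b) are useful because $e^{i\xi\cdot\X}$ is then essentially a function of the angles near $\alpha$.

\begin{lemma}\label{local}
Let $\xi$ be as in Proposition \ref{det}(b), and put $g_\alpha(\theta)=2\alpha+\xi\cdot\cc(\theta)$ and $h(x)=1/(m\br x)$. Then $\|\xi\|^2\le2\log m+Cu$, and for $\theta\in[0,\pi]$,
\[
\dist(g_\alpha(\theta),2\pi\Z)\le Ce^{mt}h(\theta-\alpha).
\]
\end{lemma}

\begin{proof}
We have $\|\xi'_\alpha\|^2\le\ell(0)-\ell(2\alpha)+\Lambda$, $\|\xi''_\alpha\|^2\le\Lambda$ and $|\xi'_\alpha\cdot\xi''_\alpha|\le Cu$. This gives the first claim. Note that $\br{\theta+\alpha}\ge c$. By \eqref{log},
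\[
\sn(\alpha)\cdot\cc(\theta)=2\sum_{k\le m}\frac{\sin k(\alpha+\theta)+\sin k(\alpha-\theta)}k\equiv-2\alpha+O(h(\theta-\alpha))\pmod{2\pi}.
\]
The term $(\xi-\sn(\alpha))\cdot\cc(\theta)$ is bounded by \eqref{abel}, with $\kappa_k=(\cosh kt-1)/k$ and $\kappa_k=\sinh(kt)/k$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We begin with the upper bound, solving Stein's equation by the Ornstein--Uhlenbeck semigroup as in \cite{Barbour,Gotze}.

\begin{proof}[Proof of Theorem \ref{upper}]
The second inequality follows from $I\ge u\log u-u$ and Stirling's formula. By Lemma \ref{rate}, the first is trivial if $u$ is bounded or if $m>u^{2u}$. So assume \eqref{H}, and let $\varphi:\R^m\to[-1,1]$ be measurable.

If $y\in[-u^{-6u},u^{-6u}]^m$, padded with zeros, then $\|y\|_*\le2u^{-2u}$. Proposition \ref{transport} and Lemma \ref{good} give $|\E_n\varphi(\X+y)-\E_n\varphi(\X)|\le u^{-u}$, and the same bound holds for $\E_\infty$. Average over $y$ with a smooth weight. At a cost of $2u^{-u}$, we may thus assume that $\varphi$ is smooth, with derivatives up to order $13$ bounded by $Cu^{78u}$.

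Let $P_s$ be the Ornstein--Uhlenbeck semigroup in the coordinates $k>m/2$, and put $f_k=\int_0^\infty\partial_kP_s\varphi\,ds$ for these $k$. Then
\[
\varphi-P_\infty\varphi=\sum_{k>m/2}(x_kf_k-\partial_kf_k).
\]
By Mehler's formula, the gradient of $P_s\varphi$ in these coordinates has norm at most $(e^{2s}-1)^{-1/2}\|\varphi\|_\infty$. So $\sum f_k^2\le\pi^2/4$, and in the same way the derivatives of $f_k$ up to order $13$ are at most $Cu^{78u}$. The function $P_\infty\varphi$ depends on the first $\lfloor m/2\rfloor$ coordinates and has the same Gaussian mean as $\varphi$. Proposition \ref{main} gives
\[
\Delta_{n,m}\le\Delta_{n,\lfloor m/2\rfloor}+\sqrt m\,e^{-I/2+Cu^{2/3}},\qquad\Delta_{n,0}:=0.
\]
We iterate this. At the $i$th step the ratio $u_i$ is at least $2^iu$, so \eqref{H} still holds. Since $I\sim u\log u$, the later steps contribute at most $\sqrt m\sum_{i\ge1}u_i^{-2u_i/5}\le\sqrt m\,e^{-I/2}$.
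\end{proof}

To distinguish $\X$ from a Gaussian vector we exploit that the number of angles in $[0,\alpha]$ is an integer. Up to a deterministic phase, $e^{i\sn(\alpha)\cdot\X}$ is the exponential of $2\pi i$ times a smoothed version of this number. The same exponential accounts for the discreteness of particles in Haldane's description of one-dimensional fluids \cite{Haldane}.

\begin{prop}\label{singular}
If $u$ is large and $m\le e^{I+u/2}$, then $2-\Delta_{n,m}\le m^{-1}e^{I+Cu^{2/3}}$.
\end{prop}

\begin{proof}
For $\alpha\in\mathcal A$ let $\xi=\sn(\alpha+it)$ and $Y_\alpha=e^{i\xi\cdot\X+\xi\cdot\xi/2}$. Then $\E_\infty Y_\alpha=1$ and $\E_nY_\alpha=\mathcal F(\xi)$. Choose unimodular $\omega(\alpha)$ with $\omega(\alpha)(\mathcal F(\xi)-1)\ge0$, and set $T=\int_{\mathcal A}\omega(\alpha)Y_\alpha\,d\alpha$. By Proposition \ref{det}(b) and Lemma \ref{trace},
\begin{equation}\label{gap}
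\E_nT-\E_\infty T\ge cu^{-2}me^{-Dt+\Lambda}.
\end{equation}
By \eqref{ss} and \eqref{log},
\[
|\E_\infty Y_\alpha\overline{Y_{\alpha'}}|=\big|e^{\ell(\alpha-\alpha'+2it)-\ell(\alpha+\alpha')}\big|\le Ce^\Lambda\br{\alpha-\alpha'}^{-2}.
\]
So $\Var_\infty T\le Cme^\Lambda$. Also $\E_n|Y_\alpha|^2=\mathcal F(2i\xi''_\alpha)\,\E_\infty|Y_\alpha|^2\le Cm^2e^\Lambda$ by Proposition \ref{det}(a), and $\E_n|Y_\alpha|^4\le u^{Cu}$ by Lemma \ref{subg}.

The variable $Y_\alpha$ is a constant times $\prod_je^{ig_\alpha(\theta_j)}$. Define $T_j$ like $T$, but with the $j$th factor omitted. By Lemma \ref{local}, $|1-e^{-ig_\alpha(\theta)}|\le e^{u^{2/3}}h(\theta-\alpha)$. We have $\|h\|_1\le C\log(2m)/m$. So Lemma \ref{ES} and the Cauchy--Schwarz inequality give
\[
\Var_nT\le\frac{e^{Cu^{2/3}}}m\int_{\mathcal A}\E_n\Big[|Y_\alpha|^2\sum_jh(\theta_j-\alpha)\Big]d\alpha.
\]
The sum is at most $Cu\log2m\le u^3$ on $G_1$, and at most $n\le u^{Cu}$ always. By Lemma \ref{good} and the fourth moment bound, $G_1^c$ contributes at most $e^{-cB^2}$. Hence $\Var_nT\le me^{\Lambda+Cu^{2/3}}$.

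Apply Chebyshev's inequality to $\Re T$ at the midpoint of the two means. By \eqref{gap}, both error probabilities are at most $m^{-1}e^{2Dt-\Lambda+Cu^{2/3}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Put $\kappa(m)=(\log m-I)/u$. If $u\to\infty$ and $m/\log u\to\infty$, then \eqref{asympI} gives
\begin{equation}\label{kappa}
\kappa(m)=\frac{m\log m}D-\log(u\log u)+1+o(1).
\end{equation}
By monotonicity it suffices to treat $\delta<1/2$ and $m=\lfloor\frac{2n}{\log n}(\log\log n-1\pm\delta)\rfloor$. Then $u\log u\sim\log n$, so $\kappa(m)\to\pm\delta$. Theorem \ref{upper} settles the minus sign, and Proposition \ref{singular} the plus sign.
\end{proof}

For the last proof we recall the two-constants theorem. Let $\mathcal J\subset[-1,1]$ be a closed interval of positive length. There is $\vartheta=\vartheta(\mathcal J)\in(0,1)$ such that every entire function $\phi$ satisfies
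\begin{equation}\label{two}
|\phi(i)|\le\big(\max_{\mathcal J}|\phi|\big)^\vartheta\big(\max_{|\lambda|=2}|\phi|\big)^{1-\vartheta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
(a) Suppose first that $\kappa(m)>1/2$. Let $m'$ be the largest integer below $m$ with $\kappa(m')\le1/2$. It exists because $\kappa(1)<0$. Since $\kappa(m'+1)>1/2$, the number $m'$ is exponentially large in $D/m'$. So \eqref{kappa} applies to $m'$ and $m'+1$, and shows that $\kappa(m')\ge1/4$. Proposition \ref{singular} gives $\Delta_{n,m}\ge\Delta_{n,m'}\ge1$.

Now let $\kappa(m)\le1/2$ and $\alpha\in\mathcal A$. The function $\lambda\mapsto\tau(\xi'_\alpha+\lambda\xi''_\alpha)e^{Dt}/m$ has modulus at most $e^{Cu}$ on $|\lambda|=2$ by Proposition \ref{det}(b), and at least $1$ at $\lambda=i$ by Lemma \ref{trace}. By \eqref{two}, its modulus is at least $e^{-Cu}$ at some $\lambda(\alpha)\in[-1,1]$, which we can choose rational and measurable in $\alpha$. The vector $\xi_\alpha=\xi'_\alpha+\lambda(\alpha)\xi''_\alpha$ is real. Proposition \ref{det}(b) and Lemma \ref{local} give
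\[
|\E_ne^{i\xi_\alpha\cdot\X}-\E_\infty e^{i\xi_\alpha\cdot\X}|=e^{-\|\xi_\alpha\|^2/2}|\mathcal F(\xi_\alpha)-1|\ge e^{-I/2-Cu}.
\]
With suitable phases, $T=\Re\int_{\mathcal A}\omega(\alpha)e^{i\xi_\alpha\cdot\X}d\alpha$ therefore satisfies $|T|\le2$ and $\E_nT-\E_\infty T\ge e^{-I/2-Cu}$.

We replace the Gaussian by the ensemble with $10n$ angles, to which \eqref{PP} applies. Theorem \ref{upper} gives $\Delta_{10n,m}\le u^{-3u}$. Hence
\[
d:=\E_nT-\E_{10n}T\ge e^{-I/2-Cu}.
\]
In either ensemble, $e^{i\xi_\alpha\cdot\X}$ is a unimodular constant times $\prod_je^{ig_\alpha(\theta_j)}$ with $g_\alpha$ real. This product extends $T$ to all finite configurations. By Lemma \ref{local}, adding a point changes the extension by at most $Ce^{mt}\|h\|_1\le u^2/m$. Put $x=u^4/\sqrt m$. By \eqref{PP}, in each ensemble $T$ is within $x$ of its mean, except with probability $5e^{-cu^2}$.

If $d>2x$, the two laws of $\X$ are at distance $2-o(1)$, and $\Delta_{n,m}\ge1$. Otherwise use $T-\E_{10n}T$, truncated at $\pm3x$, as a test function. This gives
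\[
d\le3x(\Delta_{n,m}+u^{-3u})+Ce^{-cu^2},
\]
and so $\Delta_{n,m}\ge\sqrt m\,e^{-I/2-Cu}$.

(b) Here $\log m=o(u)$, so the upper bound is Theorem \ref{upper}. The coefficient of $\lambda^p$ in $e^{\lambda\xi''_0\cdot\sn(x)}$ is a trigonometric polynomial of degree at most $pm$. Hence $\tau(\lambda\xi''_0)$ vanishes at $\lambda=0$ to order at least $q=\lceil u\rceil$, and
\[
\phi(\lambda)=\lambda^{-q}\tau(\lambda\xi''_0)e^{Dt-\Lambda}
\]
is entire. By Lemma \ref{trace}, $|\phi(i)|\ge u^{-2}$.

For $|\lambda|=2$, move the contour in the definition of $\tau$ from height $t$ to $t'=t-(\log2)/m$. There $|z|^D=2^ue^{-Dt}$, and by Lemma \ref{rate}
\[
|\lambda\xi''_0\cdot\sn(x+it')|\le\sum_{k\le m}\frac8k\sinh kt\cosh kt'\le\sum_{k\le m}\frac4k2^{-k/m}\sinh2kt+C=\Lambda+o(u).
\]
Thus $|\phi|\le e^{o(u)}$ on $|\lambda|=2$. Fix $\delta\in(0,1)$. By \eqref{two}, $|\phi(\lambda)|\ge e^{-o(u)}$ for some $\lambda\in[1-\delta,1]$. Since $\|\xi''_0\|^2=\Lambda$, Proposition \ref{det}(a) gives
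\[
\Delta_{n,m}\ge e^{-\Lambda/2}|\mathcal F(\lambda\xi''_0)-1|\ge(1-\delta)^qe^{-I/2-o(u)}.
\]
As $\delta$ is arbitrary, $\Delta_{n,m}=e^{-I/2+o(u)}$. The second expression follows from \eqref{asympI}.
\end{proof}

\end{document}
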